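# Ordering the fibres: a short proof of entropy invariance for maps isotopic to Anosov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasco, Lizana, Pujals and Vásquez proved that a partially hyperbolic derived-from-Anosov map of the torus, with global product structure and strongly simple centre, has the entropy of its linear part. If the centre splitting is dominated, they obtained the same for $C^1$-small perturbations with simple centre. We give a short proof that counts no orbits: the fibres of the semiconjugacy carry an invariant order, and this forces every ergodic measure to sit on one point of each fibre. The proof also removes the assumption on the centre of the perturbation.

## 1. The theorem

Let $f$ be a $C^1$ diffeomorphism of $\mathbb T^d$ whose action $A$ on $H_1(\mathbb T^d)$ is hyperbolic. This holds if $f$ is isotopic to an Anosov diffeomorphism [M].

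As in [CLPV], we assume that $f$ is partially hyperbolic and dynamically coherent. Thus there is a dominated splitting $E^s\oplus E^c\oplus E^u$, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. There are invariant foliations $W^{cs}$ and $W^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, subfoliated by the strong foliations $W^s$ and $W^u$ respectively. The components of their intersections form the centre foliation $W^c$.

All foliations are continuous, have $C^1$ leaves tangent to a continuous bundle, and are lifted to $\mathbb R^d$. We also write $\mathbb R^d$ for the foliation with one leaf. The notation $\mathcal F\subset\mathcal H$ means that $\mathcal F$ subfoliates $\mathcal H$. We write $\mathcal H=\mathcal F\times\mathcal G$ (*global product structure*) if $\mathcal F,\mathcal G\subset\mathcal H$, $T\mathcal H=T\mathcal F\oplus T\mathcal G$, and
$$\mathcal F(x)\cap\mathcal G(y)\ \text{ is a single point }[x,y]\quad\text{whenever } y\in\mathcal H(x).$$

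The hypotheses of [CLPV] are the following.

**(H1)** $\mathbb R^d=W^{cs}\times W^u=W^{cu}\times W^s$.

**(H2)** The centre is *simple*: $E^c=E^1\oplus\dots\oplus E^\ell$ with $\dim E^i=1$, each $\bigoplus_{i\in S}E^i$ is tangent to an invariant foliation $W^S$, and $W^S\subset W^{S'}\subset W^c$ for $S\subset S'$. Moreover it is *strongly simple*: $W^c=W^i\times V^i$ for every $i$, where $W^i=W^{\{i\}}$ and $V^i=W^{\{1,\dots,\ell\}\setminus\{i\}}$.

**Theorem.** *Assume (H1) and (H2).*

*(a) $h_{\rm top}(f)=h_{\rm top}(A)$.*

*(b) If the splitting $E^1\oplus\dots\oplus E^\ell$ is dominated, then $h_{\rm top}(g)=h_{\rm top}(A)$ for every $g$ in a $C^1$-neighbourhood of $f$.*

### Previous work

The inequality $h_{\rm top}(f)\ge h_{\rm top}(A)$ comes from Franks' semiconjugacy [F]. Equality was proved for Mañé's examples and some variants in [BFSV], and for larger classes with one-dimensional centre in [U, FPS].

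The main theorem of [CLPV], Theorem A there, consists of (a), and of (b) for those $g$ that have simple centre. Its proof shows that the fibres of the semiconjugacy are rectangles satisfying four "bounded geometry" axioms. It then proves that they have zero entropy, by an induction on dimension that adapts Bowen's spanning-set estimates to non-invariant sets. For perturbations it appeals to continuous dependence on $g$ of the invariant foliations. I know of no other proof.

Starting from the rectangle structure, Álvarez, Sánchez and Varão [ASV] showed on $\mathbb T^4$ that ergodic measures have finitely many atoms as their conditional measures on fibres. Parra, Ramírez and Vivas [PRV] proved equality of entropies under different hypotheses, namely for localized deformations of $A$ with bounds on the central expansion.

### What is new

Part (a) is reduced to a short probabilistic lemma and the lexicographic order on centre leaves. The description of fibres as rectangles, bounded geometry, spanning sets and Bowen's inequality are not needed.

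Part (b) follows from the same lemma and uses no foliation of $g$. It is therefore stronger than the original statement: neither simplicity nor dynamical coherence is assumed for $g$.

Lemma 1 is a variant of the classical fact that ergodic measures of monotone skew products with fibre $\mathbb R$ lie on graphs [A, §1.8]. The trapping argument in Section 5 is in the spirit of Conley's attractor–repeller pairs [C]. Both are proved here. From ergodic theory we use only Poincaré recurrence, disintegration of measures, the variational principle and basic properties of entropy [VO].

## 2. Set-up

**Normalisation.** Each $E^i$ has a continuous Euclidean unit section $e_i$ on $\mathbb R^d$. The orientation it defines is preserved by $2\mathbb Z^d$ and by $f^2$. Finite covers do not change entropy, and taking the $m$-th iterate multiplies it by $m$. Both operations preserve the hypotheses and $C^1$-convergence. After passing to $\mathbb R^d/2\mathbb Z^d$, rescaling and taking an iterate, we may therefore assume that the $e_i$ are $\mathbb Z^d$-periodic and that
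$$Df\,e_i(x)=a_i(x)\,e_i(fx),\qquad a_i>0.$$
In case (b) we may also assume
$$a_i\le \tfrac12 a_j\quad\text{for } i<j. \tag{1}$$

**The semiconjugacy** [F]. Let $g$ be close to $f$, and write its lift, chosen close to that of $f$, as $g=A+\psi$ with $\psi$ periodic. Let $P_s,P_u$ be the stable and unstable projections of $A$. The continuous map
$$\Pi_g=\mathrm{id}+\sum_{n\ge0}A^{-n-1}P_u\,\psi\circ g^n-\sum_{n\ge1}A^{n-1}P_s\,\psi\circ g^{-n}$$
satisfies $\Pi_g\circ g=A\circ\Pi_g$. Moreover $\Pi_g-\mathrm{id}$ is periodic and bounded uniformly in $g$. Since $A$ has no bounded nonzero orbit, there is a constant $M$, independent of $g$, such that
$$\Pi_gx=\Pi_gy\iff \sup_{n\in\mathbb Z}|g^nx-g^ny|<\infty\iff\sup_{n\in\mathbb Z}|g^nx-g^ny|\le M. \tag{2}$$

The induced map $\pi_g$ of $\mathbb T^d$ is homotopic to the identity, hence onto. Each fibre of $\Pi_g$ projects bijectively onto a fibre of $\pi_g$. Put
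$$Z_g=\{(x,y):\Pi_gx=\Pi_gy\}/\mathbb Z^d,$$
where $\mathbb Z^d$ acts diagonally. This space is compact, and projection identifies it with the space of pairs in a common fibre of $\pi_g$.

## 3. Ordered fibres add no entropy

Let $R_g\subset Z_g$ be the Borel set of pairs of distinct points that are forward recurrent under $g\times g$.

**Lemma 1.** *Let $\prec$ be a relation given by a Borel subset of $Z_g$. Suppose that:*

1. *$x\prec y$ if and only if $gx\prec gy$;*
2. *if $(x,y)\in R_g$, then $x\prec y$ or $y\prec x$;*
3. *$\prec$ has no cycles of length at most three.*

*Then, for every ergodic measure $\mu$ of $g$, the map $\pi=\pi_g$ is an isomorphism from $(g,\mu)$ to $(A,\pi_*\mu)$. Consequently $h_{\rm top}(g)=h_{\rm top}(A)$.*

*Proof.* Disintegrate $\mu=\int\mu_b\,d\nu(b)$ over $\nu=\pi_*\mu$. By uniqueness, $g_*\mu_b=\mu_{Ab}$ for almost every $b$. Choose $b$ with law $\nu$, and then $x,y,z$ independently with law $\mu_b$.

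The law of $(x,y)$ is $g\times g$-invariant. By Poincaré recurrence and condition 2, almost surely any two of $x,y,z$ are equal or comparable. By condition 3, almost surely $\prec$ is transitive on them.

The functions
$$x\mapsto\mu_{\pi x}\{w:w\prec x\},\qquad x\mapsto\mu_{\pi x}\{w:x\prec w\}$$
are $g$-invariant. So both are almost everywhere equal to their common mean $c=\mathbb P(x\prec y)$. Conditioning on $y$ and on $z$, respectively, gives
$$\mathbb P(x\prec y\prec z)=c^2,\qquad \mathbb P(x\prec z\text{ and }y\prec z)=c^2.$$
Up to a null set, the second event contains the disjoint events $x\prec y\prec z$ and $y\prec x\prec z$. Thus $c^2\ge2c^2$, so $c=0$.

Hence $x=y$ almost surely. This means that almost every $\mu_b$ is a point mass, so $\pi$ is an isomorphism. The variational principle gives $h_{\rm top}(g)\le h_{\rm top}(A)$. The reverse inequality holds because $A$ is a factor of $g$. ∎

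## 4. The order for $f$

We use three standard local facts about foliations:

- A path in a leaf can be copied into nearby leaves, from any nearby starting point, with nearly the same trace and length.
- Complementary subfoliations have local product structure inside each plaque.
- A continuous path contained in one leaf lies locally in one plaque.

Call a foliation $\mathcal H$ *tame* if its leafwise distance $d_{\mathcal H}$ is upper semicontinuous on $\{(x,y):y\in\mathcal H(x)\}\subset\mathbb R^d\times\mathbb R^d$. In particular, points of one leaf that are close in $\mathbb R^d$ are then close in the leaf, locally uniformly. The one-leaf foliation is tame.

**Lemma 2.** *Let $\mathcal H=\mathcal F\times\mathcal G$ be tame.*

*(i) The map $(x,y)\mapsto[x,y]$ is continuous, and $\mathcal F,\mathcal G$ are tame. The leaves $\mathcal F(x)$ and $\mathcal G(x)$ are retracts of $\mathcal H(x)$.*

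*(ii) Let $\mathcal G\subset\mathcal K\subset\mathcal H$, and let $\mathcal L$ be a subfoliation of both $\mathcal K$ and $\mathcal F$, tangent to $T\mathcal K\cap T\mathcal F$. Then $\mathcal K(x)\cap\mathcal F(x)=\mathcal L(x)$ and $\mathcal K=\mathcal L\times\mathcal G$.*

*Proof.* (i) Let $(x_n,y_n)\to(x,y)$ in the domain of the bracket, and put $z=[x,y]$. Join $x$ to $z$ in $\mathcal F(x)$, and $y$ to $z$ in $\mathcal G(y)$. Copy these paths starting at $x_n$ and $y_n$. The endpoints of the copies tend to $z$ and lie in $\mathcal H(x_n)$, so their $d_{\mathcal H}$-distance tends to zero.

By local product structure, the copies can be prolonged by arcs of length $o(1)$ until they meet. The meeting point must be $[x_n,y_n]$. Therefore
$$[x_n,y_n]\to z,\qquad \limsup_n d_{\mathcal F}(x_n,[x_n,y_n])\le d_{\mathcal F}(x,z).$$
When $y_n\in\mathcal F(x_n)$ we have $[x_n,y_n]=y_n$, so $\mathcal F$ is tame. The map $w\mapsto[x,w]$ retracts $\mathcal H(x)$ onto $\mathcal F(x)$. The claims for $\mathcal G$ are symmetric.

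(ii) Let $y\in\mathcal K(x)\cap\mathcal F(x)$. The same retraction sends a path from $x$ to $y$ in $\mathcal K(x)$ to such a path in $\mathcal K(x)\cap\mathcal F(x)$. Small plaques of $\mathcal K$ and $\mathcal F$ are transverse in $\mathcal H$, so they meet along plaques of $\mathcal L$. Hence $y\in\mathcal L(x)$. It follows that, for any $y\in\mathcal K(x)$, the set $\mathcal L(x)\cap\mathcal G(y)=\mathcal F(x)\cap\mathcal G(y)$ is a single point. ∎

### Coordinates on centre leaves

Apply Lemma 2(ii) to $\mathbb R^d=W^{cu}\times W^s$ with $\mathcal K=W^{cs}$. This gives
$$W^{cs}(x)\cap W^{cu}(x)=W^c(x),\qquad W^{cs}=W^c\times W^s. \tag{3}$$
By repeated use of Lemma 2(i), all of $W^s,W^u,W^{cs},W^{cu},W^c,W^i,V^i$ are tame, and their leaves are retracts of $\mathbb R^d$. In particular the leaves of $W^i$ are lines, not circles.

Lemma 2(ii) also gives $W^S(x)\cap V^i(x)=W^{S\setminus\{i\}}(x)$ for $i\in S$. Hence
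$$V^1(x)\cap\dots\cap V^\ell(x)=\{x\}. \tag{4}$$

In a given centre leaf, project along $V^i$ onto one oriented leaf of $W^i$. This defines a continuous real function $t_i$ whose level sets are the leaves of $V^i$. It is strictly monotone on each leaf of $W^i$. It is increasing on all of them because the centre leaf is connected. By (4), the coordinates $t_1,\dots,t_\ell$ separate points. Moving along $W^i$ changes only $t_i$.

For $y\in W^c(x)$, let $I_i(x,y)$ be the arc of $W^i(x)$ from $x$ to $V^i(y)$, and let $\delta_i(x,y)$ be its signed length. Then
$$fI_i(x,y)=I_i(fx,fy),\qquad \operatorname{sign}\delta_i(x,y)=\operatorname{sign}\big(t_i(y)-t_i(x)\big). \tag{5}$$
The function $\delta_i$ is continuous, also as the centre leaf varies. Indeed, by Lemma 2(i) the endpoints of the arc vary continuously and its length is locally bounded, and on a line the endpoints determine the signed length.

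### Proof of Theorem (a)

Let $D(x,y)$ be the distance in $W^u(y)$ from $y$ to $W^{cs}(x)\cap W^u(y)$. By Lemma 2(i), $D$ is upper semicontinuous, hence bounded on the compact invariant set $Z_f$. If $D(x,y)>0$, then $D(f^nx,f^ny)\to\infty$. Thus $D=0$ on $Z_f$, so each fibre lies in one leaf of $W^{cs}$. The same argument for $f^{-1}$, together with (3), shows that each fibre lies in one centre leaf.

For $(x,y)\in Z_f$, define
$$x\prec y\iff\text{the last nonzero term of }\delta_1(x,y),\dots,\delta_\ell(x,y)\text{ is positive}. \tag{6}$$
This relation is Borel. By (5), it is invariant, and on each fibre it is the lexicographic order in the coordinates $(t_\ell,\dots,t_1)$. This is a strict total order, so Lemma 1 applies. ∎

## 5. The order survives perturbation

Assume (1) from now on. The order (6) is discontinuous in two ways: two points can collide, and the last nonzero coordinate can tend to zero. We handle the first by remembering the direction of a collision, and the second by domination.

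### Pairs and directions

Let $X=\mathbb T^d\times S^{d-1}\times[0,\infty)$. A point $(x,v,r)$ represents the pair $(x,x+rv)$ modulo $\mathbb Z^d$ if $r>0$, and the unit tangent vector $v$ at $x$ if $r=0$. The action of $g$ on pairs extends to the homeomorphism
$$\hat g(x,v,r)=\Big(gx,\frac{\xi}{|\xi|},r|\xi|\Big),\qquad \xi=\int_0^1Dg(x+trv)\,v\,dt\ne0.$$
Both $\hat g(p)$ and the stretch factor $|\xi|$ depend continuously on $(g,p)$, with the $C^1$ topology on $g$. Exchanging the points of a pair extends to the continuous *flip* $(x,v,r)\mapsto(x+rv,-v,r)$.

Let $\hat Z\subset X$ consist of all unit tangent vectors and all pairs of distinct points in $Z_f$. It is compact and $\hat f$-invariant. Define $\theta_1,\dots,\theta_{\ell+1}$ on $\hat Z$ as follows.

- For a vector, write $v=v^s+\sum_{i\le\ell}\theta_ie_i+v^u$ with $v^s\in E^s$ and $v^u\in E^u$, and put $\theta_{\ell+1}=|v^u|$.
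- For a pair, put $\theta_i=\delta_i(x,y)/|y-x|$ for $i\le\ell$, and $\theta_{\ell+1}=0$.

These functions are continuous. Only pairs with $r=|y-x|\to0$ need checking. Let $z$ be the endpoint of $I_i(x,y)$. Then $z-x=\delta_i\,(e_i(x)+o(1))$. By tameness, $y-z$ is a chord of a small plaque of $V^i$, so it lies within $o(|y-z|)$ of $T_xV^i$. The angle between $E^i$ and $TV^i$ is bounded below, so both chords are $O(r)$. Hence, as required,
$$(y-x)/r\in(\delta_i/r)\,e_i(x)+T_xV^i+o(1).$$

The *level* of $p\in\hat Z$ is the largest $j$ with $\theta_j(p)\neq0$, and its *sign* is the sign of that $\theta_j(p)$. If all $\theta_j(p)$ vanish, the level is $0$. We record three properties.

- The map $\hat f$ preserves level and sign.
- Level $0$ consists of the unit vectors in $E^s$, and level $\ell+1$ of the unit vectors with $v^u\ne0$.
- On levels $1,\dots,\ell$, the flip preserves the level and reverses the sign. A pair $(x,y)$ is positive exactly when $x\prec y$.

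**Lemma 3.** *There is $\eta\in(0,1)$ such that every $p\in\hat Z$ of level $j\ge1$ satisfies $|\theta_j(\hat f^np)|>\eta$ for some $n\ge1$.*

*Proof.* For a vector, domination gives $|\theta_j(\hat f^np)|\to1$. It remains to treat pairs. We write $|\gamma|$ for the length of a path $\gamma$.

Choose $\varepsilon>0$ so that $a_j(w)\le\frac32a_j(w')$ for all $j$ whenever $|w-w'|\le2\varepsilon$. The triples $(x,y,w)$ in a common fibre with $\delta_j(y,w)=0$ form a compact set modulo $\mathbb Z^d$. On this set, $\delta_j(x,y)=0$ implies $\delta_j(w,x)=0$. So there is $\eta\in(0,1)$ such that, for all $j$ and all such triples,
$$|\delta_j(x,y)|\le M\eta\ \Longrightarrow\ |\delta_j(w,x)|\le\varepsilon. \tag{7}$$

Suppose the conclusion fails for a pair $p=(x,y)$ of level $j$. Replacing $p$ by $\hat fp$, we have $|\theta_j(\hat f^np)|\le\eta$ for all $n\ge0$.

For any $(x',y')\in Z_f$, the iterates of $I_i(x',y')$ have bounded length, because $\delta_i$ is bounded on $Z_f$. By (2), this arc lies in the fibre of $x'$. We can therefore go from $x$ to $y$ inside their fibre by correcting one coordinate at a time. First follow $J=I_j(x,y)$, and then a path $\gamma$ made of arcs of $W^1,\dots,W^{j-1}$.

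For $w\in\gamma$ put $J_w=I_j(w,x)$. Since $t_j(w)=t_j(y)\ne t_j(x)$, compactness gives $|J_w|\ge b>0$. By (7), $|f^nJ_w|\le\varepsilon$ for all $n\ge0$. This includes $J$, which is $J_w$ reversed for the first point $w$ of $\gamma$. By the choice of $\varepsilon$,
$$|Df^ne_j(w)|\le\Big(\frac32\Big)^n\frac{|f^nJ_w|}{|J_w|}\le\Big(\frac32\Big)^n\frac{\varepsilon}{b}.$$
Now (1) gives $|f^n\gamma|\le(3/4)^n(\varepsilon/b)|\gamma|\to0$.

Hence $f^n(J\cup\gamma)$ eventually has diameter at most $2\varepsilon$. From then on, (1) and the choice of $\varepsilon$ show that each iteration multiplies $|f^n\gamma|/|f^nJ|$ by at most $3/4$. Therefore
$$|\theta_j(\hat f^np)|\ge\frac{|f^nJ|}{|f^nJ|+|f^n\gamma|}\longrightarrow1,$$
a contradiction. ∎

### Proof of Theorem (b)

Let $g_k\to f$ in $C^1$. It suffices to show that Lemma 1 applies to $g_k$ for all large $k$.

Regard $R_k=R_{g_k}$ as a subset of the compact set $\{r\le M\}\subset X$. Put
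$$\Lambda=\bigcap_m\overline{\bigcup_{k\ge m}R_k}.$$
This set is compact and invariant under $\hat f^{\pm1}$ and the flip. Each of its neighbourhoods contains $R_k$ for all large $k$. By (2), $\Lambda\subset\hat Z$.

**Step 1. The level is locally constant on $\Lambda$.**

Fix $1\le j\le\ell+1$. Put $\rho=\max_{i\ge j}|\theta_i|$ on $\hat Z$, and extend $\rho$ continuously to $X$. On $\hat Z$, the inequality $\rho>0$ says that the level is at least $j$, which is an invariant condition.

By Lemma 3 and compactness, there are $N$ and $c>0$ such that every $p\in\hat Z$ with $\rho(p)\ge\eta$ satisfies
$$\max_{1\le n\le N}\rho(\hat f^np)>\eta,\qquad \min_{0\le n\le N}\rho(\hat f^np)>c.$$
These inequalities are strict and involve finitely many iterates. So for large $k$ they also hold for $\hat g_k$ at every $p\in R_k$ with $\rho(p)\ge\eta$. Thus an orbit in $R_k$ that enters $\{\rho>\eta\}$ stays in $\{\rho>c\}$ ever after. By recurrence, its initial point satisfies $\rho\ge c$.

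Now let $p\in\Lambda$ with $\rho(p)>0$. By Lemma 3, its orbit enters $\{\rho>\eta\}$. So do the $\hat g_k$-orbits of the points of $R_k$ that approximate $p$. Hence $\rho(p)\ge c$. This shows that $\Lambda\cap\{\rho>0\}$ is open and closed in $\Lambda$ for every $j$, which proves the claim.

**Step 2. The relation.**

By Step 1 and continuity of the $\theta_i$, the set $\Lambda$ is the disjoint union of four compact invariant sets:

- $\Lambda^s$, the points of level $0$;
- $\Lambda^u$, the points of level $\ell+1$;
- $\Lambda^+$ and $\Lambda^-$, the remaining points, divided according to sign.

For large $k$, divide $R_k$ into Borel sets $R_k^s,R_k^u,R_k^+,R_k^-$ according to which of these four is nearest. Since $\hat g_k\to\hat f$ uniformly on $\{r\le M\}$, for large $k$ each part is invariant under $\hat g_k^{\pm1}$. Likewise, the flip exchanges $R_k^+$ and $R_k^-$.

The function $|v^u|$ is bounded away from zero on $\Lambda^u$. So for some $m$ we have $|Df^mv|>2$ on $\Lambda^u$ and $|Df^{-m}v|>2$ on $\Lambda^s$. For large $k$, continuity of the stretch factor shows that $g_k^m$ at least doubles the distance of every pair in $R_k^u$, and $g_k^{-m}$ does so in $R_k^s$. These sets are invariant, and their distances lie in $(0,M]$. Hence both sets are empty.

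Define $x\prec_ky$ to mean $(x,y)\in R_k^+$. This relation is Borel and invariant, compares every pair in $R_k$, and has no cycles of length one or two.

**Step 3. There are no cycles of length three.**

Suppose $x_k\prec_ky_k\prec_kz_k\prec_kx_k$ for infinitely many $k$. After translating by $\mathbb Z^d$ and passing to a subsequence, the points converge to $x,y,z$, and the three pairs converge in $X$ to elements of $\Lambda^+$. Then $x\preceq y\preceq z\preceq x$ in the order (6), so $x=y=z$.

The three limits are therefore unit vectors $v_1,v_2,v_3$ at $x$, each of positive sign. Divide the identity
$$(y_k-x_k)+(z_k-y_k)+(x_k-z_k)=0$$
by the perimeter of the triangle, and pass to a limit along a subsequence. This shows that $0$ is a convex combination of $v_1,v_2,v_3$. But the vectors whose last nonzero coordinate along $e_1,\dots,e_\ell$ is positive form a convex set that does not contain $0$. This is a contradiction.

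Lemma 1 now gives $h_{\rm top}(g_k)=h_{\rm top}(A)$ for all large $k$. ∎
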